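\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dimdm}{\ensuremath{\mathrm{dim}_{\mathrm{DM}}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DG}{\overrightarrow{G}}
\newcommand{\tabl}{\mathrm{tab}}

\title{Sharp bounds on the Dushnik-Miller dimension of contact systems of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
By Schnyder's theorem, planarity of a graph is equivalent to having
Dushnik-Miller dimension at most three. Francis and Gon\c{c}alves proved
that a proper tiling of a $d$-dimensional cube with axis parallel boxes
induces a simplicial complex of Dushnik-Miller dimension at most $d+1$, and
they asked about boxes that do not form a tiling. We extend their theorem to
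all finite sets of interior disjoint boxes. The resulting bound is $d+1$ for
proper tilings and is never more than $2d$. We show that $2d$ is the exact
maximum for every $d\ge 5$, even if no three boxes meet. We also show that
$d+1$ is exceeded for every $d\ge 3$, which disproves a conjecture of Francis
and Gon\c{c}alves.
\end{abstract}

\section{Introduction}

Interior disjoint axis parallel rectangles, no four of which share a point,
have a planar contact graph. These graphs were characterized by
C.~Thomassen~\cite{Tho}, and by W.~Schnyder's theorem~\cite{S89} their
Dushnik-Miller dimension is at most three. When the rectangles tile a
rectangle, H.~Zhang~\cite{Z10} obtained a Schnyder wood directly from the
tiling. M.C.~Francis and D.~Gon\c{c}alves~\cite{FG} carried this idea to
$\RR^d$: the simplicial complex of a proper $d$-tiling has Dushnik-Miller
dimension at most $d+1$. They raised the problem of treating contact systems,
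where the boxes need not fill the space. They also conjectured that every
contact system without degenerate contacts is part of a proper tiling, so
that the bound $d+1$ would remain valid.

Our main result solves this problem for $d\ge 5$: the largest Dushnik-Miller
dimension of a contact system of boxes in $\RR^d$ is exactly $2d$
(Theorem~\ref{thm:main}). More precisely, a contact system that is acyclic
along $i$ axes has dimension at most $2d+1-i$ (Theorem~\ref{thm:upper}).
Every contact system qualifies with $i=1$, and proper tilings qualify with
$i=d$, which gives back the theorem of~\cite{FG}. We prove that this bound is
attained whenever $1\le i\le d-4$ (Theorem~\ref{thm:scale}). A simpler
construction gives dimension at least $d+2$ for every $d\ge3$
(Theorem~\ref{thm:rods}), so the conjecture fails in all these dimensions.
For $d=3$ and $d=4$ we do not determine the exact maximum.

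The opposite question, of representing objects of given Dushnik-Miller
dimension, has been studied with boxes~\cite{EuroCG}, with
simplices~\cite{GI20} and with stairs~\cite{GI19}. Contact graphs of boxes
are known to have unbounded chromatic number, even without
triangles~\cite{MM11} (see also~\cite{GLO}), but so do the graphs of
Dushnik-Miller dimension four~\cite{TW14}. We know of no earlier contact
system of dimension greater than $d+1$. Our upper bound is a short adaptation
of the final argument of~\cite{FG}, combined with the familiar idea of sorting
by both endpoints on each axis, as in~\cite{ABC}. Most of the work is in the
lower bounds. They use Ramsey theory to make linear orders lexicographic, as
was done for sphere orders in~\cite{FFT}, together with a variant of a
colouring theorem of J.~Pach and G.~Tardos~\cite{PT10}.

Section~\ref{sec:def} contains the definitions, Section~\ref{sec:upper} the
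upper bound, and Section~\ref{sec:rods} the lower bound $d+2$.
Sections~\ref{sec:frames} and~\ref{sec:grids} build the systems used in
Section~\ref{sec:dimdm} to prove the main result. Open problems are gathered
in the last section.

\section{Contact systems}\label{sec:def}

We write $[n]=\{1,\ldots,n\}$. The elements of $[d]$ are the \emph{axes} of
$\RR^d$, and the $2d$ unit vectors $\pm e_i$ are its \emph{directions}. A
\emph{box} is a product $B=B_1\times\cdots\times B_d$ of intervals
$B_i=[B_i^-,B_i^+]$ with $B_i^-<B_i^+$. For $X\subseteq[d]$, its projection
on $\RR^X$ is denoted $B_X$. Two intersecting boxes $A$ and $B$ \emph{touch}
on axis $i$ if $A_i\cap B_i$ is a single point. If the boxes of a set $F$ have
a common point, then $d-\dim(\bigcap F)$ is the number of axes on which two
members of $F$ touch.

\begin{definition}
A \emph{contact system} $\cC$ is a finite set of interior disjoint boxes of
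$\RR^d$. A set $F\subseteq\cC$ is \emph{regular} if its members have a common
point and $\dim(\bigcap F')=d+1-|F'|$ for every non-empty $F'\subseteq F$.
The regular sets form a simplicial complex $\cS(\cC)$ with vertex set $\cC$.
The system is \emph{proper} if every set of boxes with a common point is
regular.
\end{definition}

For a proper system, $\cS(\cC)$ thus consists of all the sets of intersecting
boxes. The \emph{proper $d$-tilings} of~\cite{FG} are the proper contact
systems whose union is $[-1,+1]^d$ \cite[Theorem~2]{FG}, and for them
$\cS(\cC)$ is the complex studied there.

In a linear order on the vertices of a complex $\cS$, a vertex $u$ is
\emph{above} a face $F$ if $v\le u$ for all $v\in F$. A \emph{realizer} of
$\cS$ is a list of linear orders such that every vertex is above every face
in at least one of them. The \emph{Dushnik-Miller dimension} $\dimdm(\cS)$ is
the least size of a realizer. A realizer restricts to a realizer of any
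subcomplex.

A \emph{deformation} of $\RR^d$ applies an increasing homeomorphism of $\RR$
to each coordinate. The image of $\cC$ under a deformation is a \emph{copy}
of $\cC$, and it has the same complex. The \emph{cone} over $\cC$ is the
system in $\RR^{d+1}$ formed by the boxes $B\times[-1,0]$ for $B\in\cC$, and
by an \emph{apex} $U\times[0,1]$, where $U$ is a box containing all the boxes
of $\cC$. A cone over a proper system is proper, and its apex can be added to
every face.

We need two results of Ramsey theory. The first one is the product Ramsey
theorem; its case $m=1$ is Ramsey's theorem.

\begin{lemma}[see \cite{GRS}]\label{lem:ramsey}
For all $m,n,r,t$ there is an $N$ with the following property. If the products
of $m$ $t$-element subsets of $[N]$ are coloured with $r$ colours, then there
are $n$-element sets $I_1,\ldots,I_m\subseteq[N]$ such that all those products
contained in $I_1\times\cdots\times I_m$ have the same colour.
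\end{lemma}

A linear order on a product $I_1\times\cdots\times I_d$ of sets of at least
two integers is \emph{lexicographic} if there are directions
$\delta_1,\ldots,\delta_d$, one on each axis, such that $x$ precedes $y$
exactly when the first non-zero number among the $\langle y-x,\delta_j\rangle$
is positive. We call $\delta_1$ the \emph{leading direction} of the order, and
its axis the \emph{leading axis}. They are determined by the order.

\begin{lemma}[Fishburn and Graham~\cite{FG93}]\label{lem:lex}
For all $d,k$ and $n\ge2$ there is an $N$ such that, for any $k$ linear orders
on $[N]^d$, there are $n$-element sets $I_1,\ldots,I_d\subseteq[N]$ on whose
product the $k$ orders are lexicographic.
\end{lemma}

This is proved in~\cite{FG93} for $k=1$, and the general case follows by
applying it $k$ times.

\section{Acyclic sets of axes}\label{sec:upper}

\begin{definition}
For a contact system $\cC$ and a non-empty set $I\subseteq[d]$, the digraph
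$\DG_I(\cC)$ has vertex set $\cC$, and distinct boxes form an arc $AB$ when
$B_j^-<A_j^+$ for all $j\in[d]$ and $A_j^-<B_j^+$ for all $j\notin I$. If this
digraph has no circuit, $\cC$ is \emph{acyclic along} $I$.
\end{definition}

Every contact system is acyclic along a single axis $i$, since by interior
disjointness an arc $AB$ of $\DG_{\{i\}}(\cC)$ satisfies $B_i^+\le A_i^-$.
The digraph $\DG_{[d]}(\cC)$ was introduced in~\cite{FG}, where it is shown to
be acyclic for proper $d$-tilings \cite[Lemma~10]{FG}. So the next theorem
contains the main theorem of~\cite{FG}, from whose proof we take the rule for
breaking ties and the use of a circuit.

\begin{theorem}\label{thm:upper}
If a contact system $\cC$ in $\RR^d$ is acyclic along $I$, then
$\dimdm(\cS(\cC))\le 2d+1-|I|$. In particular $\dimdm(\cS(\cC))\le 2d$ for
every contact system.
\end{theorem}
\begin{proof}
For a direction $\delta$, let $b_\delta(B)$ and $t_\delta(B)$ be the minimum
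and the maximum of $\langle x,\delta\rangle$ over $x\in B$. Let $\Delta$ be
the set of the $2d-|I|$ directions other than the $-e_i$ with $i\in I$. Two
distinct boxes form an arc $AB$ exactly when $b_\delta(B)<t_\delta(A)$ for all
$\delta\in\Delta$. Choose a linear order $<_0$ with $A<_0B$ for every arc
$AB$. For $\delta\in\Delta$, let $<_\delta$ sort the boxes by increasing
$b_\delta$, ties being broken by $<_0$.

Suppose that a box $B$ is above a face $F$ in none of these orders. Then
$F'=\{A\in F: B<_0A\}$ is non-empty, and for each $\delta\in\Delta$ we can fix
$A_\delta\in F$ with $B<_\delta A_\delta$. If $A\in F'$ then $AB$ is not an
arc, so we can fix $\delta=\delta(A)\in\Delta$ with
$t_\delta(A)\le b_\delta(B)$. As $A$ meets $A_\delta$,
$$b_\delta(A_\delta)\le t_\delta(A)\le b_\delta(B)\le b_\delta(A_\delta).$$
All these numbers are thus equal. Hence $A_\delta\in F'$, the boxes $A$ and
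$A_\delta$ touch on the axis of $\delta$, and $\bigcap F$ lies in the
hyperplane $\langle x,\delta\rangle=b_\delta(B)$. Since opposite sides of $B$
lie in disjoint hyperplanes, no two directions $\delta(A)$ are opposite.

The map $A\mapsto A_{\delta(A)}$ from $F'$ to itself has a cycle, say with $m$
boxes. These boxes have distinct images, so their directions $\delta(A)$ are
distinct and lie on $m$ distinct axes. Their intersection has dimension at
most $d-m$, contradicting the regularity of $F$.\hfill\qed
\end{proof}

\section{Cubes and rods}\label{sec:rods}

Our first construction surrounds each cube of a lattice with a ring of long
rods, each rod being shared by a whole row of cubes.

\begin{theorem}\label{thm:rods}
For every $d\ge3$ there is a proper contact system $\cC$ in $\RR^d$ with
$\dimdm(\cS(\cC))\ge d+2$.
\end{theorem}
\begin{proof}
The map $\theta(x_1,x_2,x_3)=(-x_3,-x_1,-x_2)$ has order six and preserves the
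cube $C=[-2,2]^3$. In this proof subscripts are indices modulo $6$, and those
of the vectors $e_s$ are taken modulo $3$. Define twelve \emph{rods} by
$$A_1=\RR\times[2,3]\times[-1,0],\qquad B_1=\RR\times[2,3]\times[-2,-1],$$
$A_{s+1}=\theta(A_s)$ and $B_{s+1}=\theta(B_s)$. The rods of index $s$ are
parallel to $e_s$, and
$$A_2=[0,1]\times\RR\times[-3,-2],\qquad B_2=[1,2]\times\RR\times[-3,-2].$$
The rods of index $3$ or $4$ lie in $\{x_2\le0\}$ and miss those of index $1$,
and $A_1$ misses those of index $2$. By symmetry, the maximal intersecting sets
are the sets $\{C,B_s,A_{s+1},B_{s+1}\}$. They are regular: for $s=1$, the pair
$C,B_1$ touches only on axis $2$, the pair $A_2,B_2$ only on axis $1$, and the
four other pairs only on axis $3$.

For each of these thirteen sets $T$ and each $p\in[N]^3$, let
$T(p)=(T+10p)\cap[0,10N+10]^3$. Note that $A_s(p)$ and $B_s(p)$ do not depend
on $\langle p,e_s\rangle$. Boxes with a common point can be written with the
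same $p$, so we have a proper contact system. Take the cone $d-3$ times, call
the result $\cC$, and let $K$ be the set of apexes. For $T\in K$ we put
$T(p)=T$.

Suppose that $\cS(\cC)$ has a realizer with $d+1$ orders. Colour each product
of three pairs by the way these orders compare all the boxes indexed by its
eight points. For $N$ large we may apply Lemma~\ref{lem:ramsey}, discard the
last index on each axis, and apply Lemma~\ref{lem:lex}. After renumbering, $p$
ranges over $\{-3,\ldots,3\}^3$, every order is lexicographic on the cubes
$C(p)$, and in every order the comparison of $T(p)$ with $T'(p')$ depends only
on $T$, $T'$ and the signs of the coordinates of $p-p'$. We now write $T$ for
$T(0)$.

The face $F_s=K\cup\{C,B_s,A_{s+1},B_{s+1}\}$ has $d+1$ members, so each of
them is the maximum of $F_s$ in exactly one order. Let $D_s$ be the pair of
orders where this maximum is $C$ or $B_s$, and $U_s$ the pair where it is
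$A_{s+1}$ or $B_{s+1}$.

\begin{claim}
In each order of $D_s$ we have $B_s>B_{s+1}$, one of the boxes
$B_s(\pm e_{s+1})$ is above $F_s$, and so is one of the boxes
$C(\pm e_{s+1})$. In each order of $U_s$ we have $B_{s+1}>B_s$, and one of the
boxes $B_{s+1}(\pm e_s)$ is above $F_s$. The set $O=D_s\cup U_s$ does not
depend on $s$.
\end{claim}
Let $T\in F_s$ and let $e$ be a direction with $T(e)\ne T$. Take an order where
$T(e)$ is above $F_s$ and one where $T(-e)$ is. They are distinct, because
$T(e)>T$ implies $T>T(-e)$. In both, $T$ is greater than every $T'\in F_s$
with $T'(e)=T'$, because $T(\pm e)>T'=T'(\pm e)$.

For $T\in\{B_s,C\}$ and $e=e_{s+1}$, we get two orders where $T$ is greater
than $A_{s+1}$, $B_{s+1}$ and the apexes. They must be those of $D_s$. For
$T=B_{s+1}$ and $e=e_s$, we get two orders where $B_{s+1}$ is greater than
$B_s$ and the apexes. They are not in $D_s$, so they form $U_s$. In each of
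the four orders, $C$ or $B_{s+1}$ is greater than the apexes. Both boxes belong
to $F_{s+1}$, so $D_s\cup U_s=D_{s+1}\cup U_{s+1}$.

\begin{claim}
Consider an order of $O$ with leading direction $\delta$, and
$p\in\{-2,\ldots,2\}^3$. If $\langle p,\delta\rangle=-2$ or if
$\delta=\pm e_s$, then $B_s(p)<C$.
\end{claim}
The second case reduces to the first, as $\langle p,e_s\rangle$ can be changed
freely. Let $B_t(p)$ be the greatest of $B_1(p),\ldots,B_6(p)$. Then
$B_t>B_{t+1}$, so the order is in $D_t$, and $B_s(p)\le B_t(p)<C(p')$ for one
of the points $p'=p\pm e_{t+1}$. As $\langle p',\delta\rangle<0$, we have
$C(p')<C$.

\medskip
Call an axis \emph{double} if each of its two directions leads an order of
$O$. Suppose that neither the axis of $e_{s+1}$ nor that of $e_{s+2}$ is
double. We can then choose $p$ with $\langle p,\delta\rangle=-2$ for all the
directions $\delta$ on these two axes that lead an order of $O$, and get
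$B_s(p)<C$ in all the orders of $O$. In any other order an apex is greater than
$B_s$, hence than $B_s(p)$. So $B_s(p)$ is never above $F_s$, which is
impossible.

Two axes are therefore double. For some $s$, the set $O$ consists of two orders
led by $\pm e_{s-1}$ and of a pair $O'$ of orders led by $\pm e_{s+1}$. In the
first two, $B_{s-1}(\pm e_s)<C$, so $D_{s-1}=O'$. In those of $O'$,
$B_{s+1}(\pm e_s)<C$, so $D_s=O'$. Take the order of $D_s$ where $B_s$ is the
maximum of $F_s$. As it is also in $D_{s-1}$, for one of the vectors
$e=\pm e_s$ we have
$$C(e)>B_{s-1}>B_s=B_s(e)>C(e),$$
a contradiction.\hfill\qed
\end{proof}

\section{Frames}\label{sec:frames}

Pach and Tardos~\cite{PT10} constructed, for all $r$ and $t$, a family of
rectangles such that in every $r$-colouring some point lies in exactly $t$
rectangles, all of the same colour. We need this point to lie in prescribed
parts of the rectangles. The proof is a recursion in the manner of Tutte's
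construction of triangle-free graphs of large chromatic number. A family of
boxes is \emph{scattered} if, on every axis, their intervals are pairwise
disjoint.

\begin{lemma}\label{lem:frames}
Let $U$ be a box of $\RR^m$ with $m\ge2$, and $\cP$ a finite set of pairwise
disjoint boxes contained in $U$. Let $\Gamma$ be a finite non-empty set, and
let $Q_\gamma\subseteq\cP$ for each $\gamma\in\Gamma$. There are a finite
family $\cM$ of deformations and a finite scattered family of boxes, called
\emph{spots}, with the following properties. Here the \emph{trace} of a spot
$S$ is the set of pairs $(f,P)\in\cM\times\cP$ with $S\subseteq f(P)$.
\begin{itemize}
\item[(F1)] A spot that meets the \emph{frame} $f(U)$ of some $f\in\cM$ is
contained in $f(P)$ for some $P\in\cP$.
\item[(F2)] For all $f\in\cM$ and $P\in\cP$, some spot has trace $\{(f,P)\}$.
\item[(F3)] For every colouring $\cM\to\Gamma$, there are a colour $\gamma$
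and a spot whose trace has the form $\{(f_P,P):P\in Q_\gamma\}$, with every
$f_P$ of colour $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $\sum_\gamma|Q_\gamma|$. If some $Q_\gamma$ is empty, take
$\cM=\emptyset$ and one spot. Otherwise choose $P_\gamma\in Q_\gamma$ for each
$\gamma$. Let $\mathcal{A}_\gamma$ be a solution for the data in which
$P_\gamma$ is removed from $Q_\gamma$, the other sets being unchanged, and let
$h_\gamma$ be its number of spots.

Take $|\Gamma|\max_\gamma h_\gamma$ translations along the first axis with
pairwise disjoint frames, and call them \emph{pillars}. For every $\gamma$ and
every set $J$ of $h_\gamma$ pillars, add a deformed copy
$\mathcal{A}_{\gamma,J}$ of $\mathcal{A}_\gamma$, placed as follows. On the
axes $2,\ldots,m$, squeeze all its frames and spots into a strip $\RR\times W$,
where $W$ is a box in the projection of $P_\gamma$. We take these strips
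pairwise disjoint, and so thin that their union contains no member of $\cP$.
On the first axis, match the spots with the pillars of $J$ from left to right,
and deform so that the interval of each spot contains in its interior the
interval of the frame of its pillar.

Replace each spot $S$ of $\mathcal{A}_{\gamma,J}$, matched with the pillar $f$,
by two boxes: a box $S^0\subseteq S$ that misses the frames of all the pillars,
and a box $S^1\subseteq S\cap f(P_\gamma)$. The trace of $S^0$ is the trace of
$S$ in $\mathcal{A}_{\gamma,J}$, and the trace of $S^1$ has the additional pair
$(f,P_\gamma)$. For every pillar $f$ and every $P\in\cP$, add a spot in $f(P)$
outside the strips. Finally, shrink the spots to make them scattered.
Properties (F1) and (F2) hold by construction.

In any colouring there are a colour $\gamma$ and a set $J$ of $h_\gamma$
pillars of that colour. Property (F3) of $\mathcal{A}_{\gamma,J}$ provides a
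colour $\gamma'$ and a spot $S$. The required spot is $S^0$ if
$\gamma'\ne\gamma$, and $S^1$ if $\gamma'=\gamma$.\hfill\qed
\end{proof}

\section{Grids}\label{sec:grids}

Fix integers $N\ge q\ge2$. Take $N$ pairwise disjoint intervals on each axis,
each with a distinguished interior point, its \emph{mark}. The $N^d$ products
of these intervals form a \emph{grid}. The marks and the endpoints of the
intervals are the \emph{key points} of the grid. A box $B$ \emph{avoids} a grid
on axis $i$ if $B_i$ contains none of its key points on this axis. Marks are
carried along by deformations.

\begin{definition}
A \emph{grid system} is a finite set of boxes, partitioned into grids, such
that no point lies in three boxes, and such that any two intersecting boxes
touch on exactly one axis and have different upper endpoints on every axis.
\end{definition}

A grid system is a proper contact system. Its complex is a graph, which is
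triangle-free because pairwise intersecting boxes have a common point.

Fix a partition $[d]=X\cup Y\cup\{z\}$ with $|X|\ge2$ and $Y\neq\emptyset$. A
grid system is \emph{ready} for $(X,Y,z)$ if, for every grid $G$, every box
$B\notin G$ that does not avoid $G$ on $z$ avoids it on some axis of $X$ and on
some axis of $Y$. A \emph{column} is a sequence $w=(w^1,\ldots,w^q)$ of
distinct boxes of one grid that differ only on axis $z$, listed upwards. Their
common projections are denoted $w_X$ and $w_Y$. An \emph{$X$-shift} of $w$ is a
column of the same grid that has the same intervals as $w$ outside $X$, and
\emph{$Y$-shifts} are defined likewise.

\begin{lemma}\label{lem:geo}
Let $\cC$ be a grid system that is ready for $(X,Y,z)$, and let $r\ge1$. There
are a grid system $\cD$, partitioned into copies of $\cC$, and a relation $\to$
between columns of different grids of $\cD$, with the following properties.
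\begin{itemize}
\item[(G1)] If a box $B$ and a grid $G$ belong to different copies, then $B$
avoids $G$ on all the axes of $X$, or on all the axes of $Y$.
\item[(G2)] If $v\to u\to w$, then $v^j$ meets $w^{j+1}$ for all $j<q$.
\item[(G3)] If $u\to w$, then $u'\to w'$ for every $Y$-shift $u'$ of $u$ and
every $X$-shift $w'$ of $w$.
\item[(G4)] If one column is chosen in each copy and given a colour in $[r]$,
then two chosen columns $u,w$ of the same colour satisfy $u\to w$.
\end{itemize}
\end{lemma}
\begin{proof}
We first decide how the copies may be placed on axis $z$, by the Ramsey
argument that shows that shift graphs have large chromatic number. We then
place them on the other axes with Lemma~\ref{lem:frames}.

\medskip\noindent{\bf Levels.}
After a deformation, all the endpoints of $\cC$ on axis $z$ are multiples of
$4$ in $[0,H]$, where $H$ is a multiple of $4$. For a column $\pi$ of $\cC$,
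let $[\beta_j,\tau_j]$ be the interval of $\pi^j$ on axis $z$, and let
$x(\pi)\in\pi_X$ and $y(\pi)\in\pi_Y$ be the points whose coordinates are the
marks of the intervals of $\pi$. Put
$$Z=\bigcup_{t=0}^{H/2+1}[2t-1,2t],\qquad
\Sigma_\pi=Z\cup\bigcup_{B\in\cC,\ x(\pi)\in B_X}B_z,$$
$$Z_\pi=\bigcup_{j=2}^{q}\Big([\beta_j-3,\beta_j-2]\cup[\beta_j-1,\beta_j]\Big)
\cup[H+1,H+2]\ \subseteq\ Z.$$

\begin{claim}
(i) If $B\in\cC$ is such that $y(\pi)\in B_Y$ and $B_z$ meets $Z_\pi$, then $B$
is in the grid of $\pi$ and $B_z\cap Z_\pi=\{B_z^-\}$.
(ii) Some increasing homeomorphism $\psi$ of $\RR$ satisfies
$\psi(\Sigma_\pi)\subseteq Z_\pi$, and $\psi(\tau_j)=\beta_{j+1}-2$ and
$\psi(\beta_{j+1}-2)=\beta_{j+1}$ for all $j<q$.
\end{claim}
In (i), the endpoints of $B_z$ are multiples of $4$, so $B_z$ contains some
$\beta_j$. Hence $B$ avoids the grid of $\pi$ neither on $z$ nor on any axis of
$Y$. As $\cC$ is ready, $B$ is in this grid. So $B_z=[\beta_j,\tau_j]$, which
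meets $Z_\pi$ only in $\beta_j$.

For (ii), let $l_1<\cdots<l_{2q-2}$ be the even numbers
$\tau_1,\beta_2-2,\ldots,\tau_{q-1},\beta_q-2$. The open interval $(l_s,l_s+1)$
misses $Z$. If it meets an interval $B_z$, then $B_z$ contains some
$[\tau_j,\tau_j+4]$ or some $[\beta_j-4,\beta_j]$. Such a box $B$ is not in the
grid of $\pi$ and does not avoid it on $z$, so $x(\pi)\notin B_X$ by readiness.
These $2q-2$ open intervals thus miss $\Sigma_\pi$. They cut it into $2q-1$
bounded parts, and for $s\le 2q-2$ the $s$-th part ends at $l_s$. Squeeze the
$s$-th part into the $s$-th interval of $Z_\pi$, sending $l_s$ to the upper end
of that interval.

\medskip\noindent{\bf Types.}
Let $E=\{-1,0,\ldots,H+2\}$ and let $L$ be large. For every increasing map from
$E$ to $[L]$, fix an extension to an increasing homeomorphism of $\RR$, and
call it a \emph{type}. For types $\phi',\phi$ and a column $\pi$ of $\cC$,
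write $\phi'\prec_\pi\phi$ if
$$\phi'(\Sigma_\pi)\subseteq\phi(Z_\pi),\qquad
\phi'(\tau_j)=\phi(\beta_{j+1}-2),\qquad
\phi'(\beta_{j+1}-2)=\phi(\beta_{j+1})$$
for all $j<q$. This depends only on the values of the types on $E$, and it
implies $\phi'(-1)>\phi(-1)$. So the types can be listed as
$\phi_1,\phi_2,\ldots$ in such a way that $\phi_s\prec_\pi\phi_t$ implies
$s<t$. A \emph{label} is a pair formed by a column of $\cC$ and a colour in
$[r]$. For $L$ large enough:
\begin{itemize}
\item[($*$)] In every labelling of the types, two types with the same label
$(\pi,\cdot)$ satisfy $\phi'\prec_\pi\phi$.
\end{itemize}
Indeed, Ramsey's theorem gives a set $V\subseteq[L]$ of size $2|E|$ such that
all the types mapping $E$ into $V$ have the same label $(\pi,\cdot)$. Take
$\psi$ from (ii) and an increasing map $g$ from $E\cup\psi(E)$ to $V$. The
types that agree on $E$ with $g\circ\psi$ and with $g$ are as required.

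A copy of $\cC$ \emph{has type} $\phi$ if its deformation acts as $\phi$ on
axis $z$. For a box $B$ of such a copy, let
$\mu(B)=\phi(\phi^{-1}(B_z^-)-2)$. All our copies will have a type, and we
define $u\to w$ by three conditions: the projection on $\RR^X$ of the grid of
$w$ lies in $u_X$, the projection on $\RR^Y$ of the grid of $u$ lies in $w_Y$,
and
$$(u^j)_z^+=\mu(w^{j+1}),\qquad \mu(u^{j+1})=(w^{j+1})_z^-\qquad
\text{for all } j<q.$$
Property (G3) is immediate. If $v\to u\to w$, then $w_X\subseteq v_X$,
$v_Y\subseteq w_Y$ and $(v^j)_z^+=\mu(u^{j+1})=(w^{j+1})_z^-$, which gives
(G2). Call a labelling of the copies \emph{free} if, whenever two copies have
the same label $(\pi,\cdot)$, their images of $\pi$ are not related by $\to$.
To get (G4), it suffices that $\cD$ has no free labelling.

\medskip\noindent{\bf The induction.}
Starting from $\cD_0=\emptyset$, we build grid systems $\cD_t$ made of copies
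of $\cC$ and satisfying (G1). Each column $u$ of $\cD_t$ has a \emph{window}
$P(u)\subseteq u_X$, which is a box of $\RR^X$. (Windows play the role of the
probes in Burling's construction~\cite{Bur}.) The windows are pairwise
disjoint, and the following holds.
\begin{itemize}
\item[(a)] The windows contain no key point of $\cD_t$ on any axis of $X$. So
for $B\in\cD_t$, a window is either disjoint from $B_X$ or in its interior.
\item[(b)] If $u$ is the image of $\pi$ in a copy of type $\phi$, then
$B_z\subseteq\phi(\Sigma_\pi)$ for every $B\in\cD_t$ with $P(u)\subseteq B_X$.
\item[(c)] Every free labelling has a \emph{good sequence}, that is, copies
$c_1,\ldots,c_t$ of types $\phi_1,\ldots,\phi_t$ such that $c_s$ and $c_{s'}$
never share a label $(\pi,\cdot)$ with $\phi_s\prec_\pi\phi_{s'}$.
\end{itemize}
When $t$ is the number of types, ($*$) and (c) show that there is no free
labelling, and we take $\cD=\cD_t$.

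When a copy is created, the window of its image of $\pi$ is a small box whose
interval, on each axis of $X$, lies strictly between the corresponding mark and
the next key point. Thus a box of this copy whose projection contains the
window comes from a box $B\in\cC$ with $x(\pi)\in B_X$.

Let $\phi=\phi_t$. If $\cD_{t-1}$ has no free labelling, put $\cD_t=\cD_{t-1}$.
If no relation $\phi'\prec_\pi\phi$ holds, add a copy of type $\phi$ lying
beyond $\cD_{t-1}$ on every axis of $X$; it extends every good sequence. We now
assume that we are in neither case.

For each column $\pi$ of $\cC$, take a translate $\cD^\pi$ of $\cD_{t-1}$ along
the axes of $X$, so that the projections of these translates on $\RR^X$ are
pairwise disjoint. Let $U$ be a box containing these projections and let $\cP$
be the set of all the windows of the translates. A window of $\cD^\pi$ is
\emph{useful} if it is the window of the image of $\pi$ in a copy of some type
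$\phi'\prec_\pi\phi$. Let $\Gamma$ be the set of the ways of giving a free
labelling to every $\cD^\pi$. For $\gamma\in\Gamma$, fix a good sequence
$c^{\gamma,\pi}_1,\ldots,c^{\gamma,\pi}_{t-1}$ in each $\cD^\pi$, and let
$Q_\gamma$ be the set of the useful windows of all these copies. Apply
Lemma~\ref{lem:frames} in $\RR^X$.

For $f\in\cM$ and each $\pi$, choose a \emph{slot}: a box of $\RR^Y$ whose
interval on each axis $i\in Y$ lies strictly between $y(\pi)_i$ and the next
key point of $\cC$. We take the slots scattered. The \emph{block}
$\cD^{f,\pi}$ is the image of $\cD^\pi$ under a deformation that acts as $f$ on
$\RR^X$, squeezes it into its slot on $\RR^Y$, and leaves axis $z$ unchanged.
The boxes of the blocks are called \emph{old}.

In each spot $S$, choose two scattered boxes $S'$ and $S''$ that contain no key
point of a block on any axis of $X$. If all the windows in the trace of $S$ are
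useful, create a \emph{new} copy of $\cC$: it has type $\phi$, it is squeezed
into $S'$ on $\RR^X$, and it is not deformed on $\RR^Y$. The system $\cD_t$
consists of the blocks and of the new copies. If a column has window $P$ in
$\cD^\pi$, its image in $\cD^{f,\pi}$ gets the window $S''$, where $S$ is a
spot of trace $\{(f,P)\}$.

\begin{claim}
$\cD_t$ is a grid system that satisfies (G1), (a) and (b).
\end{claim}
Let $S$ be a spot holding a new copy, and let $B\in\cD^{f,\pi}$ be such that
$B_X$ meets $S$. By (F1) we have $S\subseteq f(P)$ for some $P\in\cP$. This
window is useful, and it belongs to $\cD^\pi$ since $B_X$ meets $f(P)$. So (a)
and (b) for $\cD_{t-1}$ give
\begin{equation}\label{eq:old}
S\text{ is in the interior of }B_X,\qquad\text{and}\qquad
B_z\subseteq\phi(Z_\pi)\subseteq\phi(Z).
\end{equation}
Suppose that $B$ meets a box $W$ of this new copy. Then $W_Y$ meets the slot of
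$\cD^{f,\pi}$, so $W_Y$ contains $y(\pi)$ and has $B_Y$ in its interior. By
\eqref{eq:old} and (i), $W$ is in the grid of the image of $\pi$, and
$B_z^+=W_z^-$. Thus $B$ and $W$ touch only on axis $z$, and their upper
endpoints differ on every axis.

Distinct blocks are disjoint, and so are distinct new copies. Three boxes with
a common point would therefore include an old one and a new one. If two of them
were new, they would belong to the same grid. If two of them were old, they
would have the same upper endpoint on axis $z$. In both cases these two would
be disjoint. Hence $\cD_t$ is a grid system.

A new box avoids every grid of another copy on all the axes of $X$. An old box
avoids every grid outside its block on all the axes of $Y$. Inside a block,
(G1) holds by induction. Property (a) holds by the choice of the windows. The
window of an old column meets only projections of boxes of its own block, so
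(b) holds for it by induction. For a new column, (b) follows from
\eqref{eq:old} and from the choice of its window.

\begin{claim}
$\cD_t$ satisfies (c).
\end{claim}
A free labelling of $\cD_t$ is free on every block, so it gives each $f\in\cM$
a colour in $\Gamma$. Take $\gamma$ and a spot as in (F3). The windows of
$Q_\gamma$ are useful, so this spot holds a new copy $c$. Let $(\pi,\cdot)$ be
the label of $c$, and let $w$ be the image of $\pi$ in $c$.

Suppose that $\phi_s\prec_\pi\phi$. The window $P$ of the image of $\pi$ in
$c^{\gamma,\pi}_s$ is in $Q_\gamma$. Let $u$ be the corresponding column of the
block $\cD^{f_P,\pi}$. The spot lies in $f_P(P)\subseteq u_X$ and the slot of
this block lies in $w_Y$, so $u\to w$. As the labelling is free and $f_P$ has
colour $\gamma$, the label of $c$ differs from the label that $\gamma$ gives to
$c^{\gamma,\pi}_s$. Finally, $Q_\gamma\ne\emptyset$, so some $f$ has colour
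$\gamma$. The images of $c^{\gamma,\pi}_1,\ldots,c^{\gamma,\pi}_{t-1}$ in
$\cD^{f,\pi}$, followed by $c$, form a good sequence.\hfill\qed
\end{proof}

\section{Leading directions and Dushnik-Miller dimension}\label{sec:dimdm}

We now force every direction to lead some order of a realizer, all on the same
set of boxes. Fix the number $k$ of orders and put
$$q=k+2,\qquad M=kq+1,\qquad R=2^{2^{kq^2}}.$$
Fix any $n\ge2RM$, and let $N$ be given by Lemma~\ref{lem:lex}. A
\emph{subgrid} is obtained from a grid by keeping $n$ intervals on each axis,
and its boxes are indexed by $[n]^d$ in the natural way. It is
\emph{lexicographic} for a realizer if all the orders are lexicographic on it.
A direction \emph{leads} on such a subgrid if it is the leading direction of
one of the orders.

\begin{lemma}\label{lem:lead}
Let $\cD$ be given by Lemma~\ref{lem:geo} with $r=d^kR$. Consider a realizer of
$\cS(\cD)$ with $k$ orders, and choose a lexicographic subgrid in each copy of
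$\cC$. Then both $e_z$ and $-e_z$ lead on one of the chosen subgrids.
\end{lemma}
\begin{proof}
For two columns $u$ and $w$, let $\tabl(u,w)$ be the set of the triples
$(o,j,j')$ such that $u^j<w^{j'}$ in the order $o$. The \emph{record} of $w$ is
the set $\{\tabl(u,w):u\to w\}$. There are at most $R$ records.

In a chosen subgrid, let $w(a,b)$ be the column with index $a$ on all the axes
of $X$, index $b$ on all the axes of $Y$, and indices $1,\ldots,q$ on axis $z$.
Consider the $n\times n$ matrix of the records of these columns. At most
$nR(M-1)$ entries have a value occurring fewer than $M$ times in their row, and
the same holds for the transposed matrix. As $2nR(M-1)<n^2$, some $w(a,b)$
shares its record with $M$ columns $w(a',b)$ and with $M$ columns $w(a,b')$.
Choose such a column in each copy. Colour it with its record and with the list
of the leading axes of the $k$ orders on its subgrid.

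By (G4) and (G3), we obtain two chosen subgrids with the same list of leading
axes, a set $\mathcal{U}$ of $M$ columns in the first one, and a set
$\mathcal{W}$ of $M$ columns in the second one. All these columns have the same
record, and $u\to w$ for all $u\in\mathcal{U}$ and $w\in\mathcal{W}$. Two
columns of $\mathcal{U}$ differ on every axis of $Y$, and two columns of
$\mathcal{W}$ differ on every axis of $X$.

Say that an order \emph{entangles} $u$ and $w$ if some box of $u$ lies between
two boxes of $w$, and some box of $w$ lies between two boxes of $u$.

\begin{claim}
There is a pair $(u,w)\in\mathcal{U}\times\mathcal{W}$ such that every order
that entangles it has leading axis $z$.
\end{claim}
In an order whose leading axis is in $X$, the columns of $\mathcal{W}$ span
pairwise disjoint intervals. Each of the $qM$ boxes of the columns of
$\mathcal{U}$ lies in at most one of these intervals, so the order entangles at
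most $qM$ pairs. The same holds if the leading axis is in $Y$, with the roles
of $\mathcal{U}$ and $\mathcal{W}$ exchanged. The claim follows from
$kqM<M^2$.

\medskip
Fix such a pair. As $u$ and $w$ have the same record, there is a column
$v\to u$ with $\tabl(v,u)=\tabl(u,w)$. So in every order
\begin{equation}\label{eq:tab}
v^j<u^{j'}\quad\Longleftrightarrow\quad u^j<w^{j'}.
\end{equation}
By (G2), $\{v^j,w^{j+1}\}$ is a face for each of the $k+1$ indices $j<q$.

For each such $j$, the box $u^j$ is above this face in some order, where
\eqref{eq:tab} gives $w^{j+1}<u^j<w^j$. One order serves for two indices
$j<j'$. A lexicographic order is monotone along a column, so in this order
$$u^{j'}<w^{j'}\le w^{j+1}<u^j.$$
It thus entangles $u$ and $w$, and it decreases along $w$. Its leading
direction on the second subgrid is $-e_z$.

Likewise $u^{j+1}$ is above $\{v^j,w^{j+1}\}$ in some order, where
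\eqref{eq:tab} gives $u^j<w^{j+1}<u^{j+1}$. An order that serves for two
indices $j<j'$ satisfies
$$w^{j+1}<u^{j+1}\le u^{j'}<w^{j'+1}.$$
It entangles $u$ and $w$, and it increases along $w$. Its leading direction on
the second subgrid is $e_z$.\hfill\qed
\end{proof}

It remains to treat the axes one after the other. The hypothesis $d\ge5$ is
used only to keep the system ready for the next axis.

\begin{lemma}\label{lem:all}
For $d\ge5$, there is a grid system in $\RR^d$ such that every realizer of its
complex with $k$ orders has a lexicographic subgrid on which all the $2d$
directions lead.
\end{lemma}
\begin{proof}
Put $Y_z=\{z+1,d\}$ for $z\le d-2$, $Y_{d-1}=\{1,d\}$ and $Y_d=\{1,3\}$. Let
$X_z=[d]\setminus(Y_z\cup\{z\})$, a set of size $d-3\ge2$.

\begin{claim}
For $s<z$, each of the sets $X_s$ and $Y_s$ contains $z$ or meets both $X_z$
and $Y_z$.
\end{claim}
We have to show that neither set is contained in $X_z$ or in $Y_z$. For $s<d$,
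the set $X_s$ is the complement in $[d-1]$ of the $s$-th edge of the cycle
$1,2,\ldots,d-1$. If $z<d$, then $X_s\ne X_z$ and $Y_s\ne Y_z$, and sizes rule
out these two inclusions. Moreover $d\in Y_s\setminus X_z$, and $X_s$ has at
least two elements other than $d$, so $X_s\not\subseteq Y_z$. If $z=d$, then
$z\in Y_s$. As the cycle has length at least four, $X_s$ meets both
$\{1,3\}=Y_d$ and $\{2,4\}\subseteq X_d$.

\medskip
Let $\cC_0$ be a single grid. We obtain $\cC_z$ from $\cC_{z-1}$ by
Lemma~\ref{lem:geo}, applied with $(X_z,Y_z,z)$ and $r=d^kR$. To see that this
is possible, consider a grid $G$ and a box $B\notin G$ of $\cC_{z-1}$. By (G1)
and induction, there is an $s<z$ such that $B$ avoids $G$ on all the axes of
$X_s$, or on all the axes of $Y_s$. By the claim, $\cC_{z-1}$ is ready for
$(X_z,Y_z,z)$.

We show by induction on $z$ that every realizer of $\cS(\cC_z)$ with $k$ orders
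has a lexicographic subgrid on which $\pm e_1,\ldots,\pm e_z$ lead. For $z=0$
this is Lemma~\ref{lem:lex}. For $z\ge1$, the realizer restricts to each copy
of $\cC_{z-1}$, so each copy has a lexicographic subgrid on which
$\pm e_1,\ldots,\pm e_{z-1}$ lead. By Lemma~\ref{lem:lead}, $\pm e_z$ also lead
on one of these subgrids. The required system is $\cC_d$.\hfill\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge5$, the maximum of $\dimdm(\cS(\cC))$ over the contact systems
$\cC$ in $\RR^d$ is $2d$. It is attained by a proper contact system whose
complex is a triangle-free graph.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Apply Lemma~\ref{lem:all} with
$k=2d-1$. As an order has only one leading direction on a subgrid, the
resulting system has no realizer with $2d-1$ orders, and hence none with
fewer.\hfill\qed
\end{proof}

Taking cones shows that most of the intermediate bounds of
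Theorem~\ref{thm:upper} are attained too.

\begin{theorem}\label{thm:scale}
If $1\le i\le d-4$, some proper contact system in $\RR^d$ is acyclic along a
set of $i$ axes and has Dushnik-Miller dimension $2d+1-i$.
\end{theorem}
\begin{proof}
Let $h=d+1-i\ge5$. Take the system $\cC$ in $\RR^h$ given by
Lemma~\ref{lem:all} for $k=2d-i$ and $n$ large. Take the cone $i-1$ times, and
let $K$ be the set of apexes. The result is acyclic along
$I=\{h,\ldots,d\}$. Indeed, no arc enters an apex from a box created before it,
and an arc $AB$ between boxes of $\cC$ satisfies $B_h^+\le A_h^-$. By
Theorem~\ref{thm:upper}, it suffices to rule out a realizer with $k$ orders.

In such a realizer, call an order \emph{high} for $B\in\cC$ if $B$ is above
$K$. Define a linear order $<_*$ on $\cC$ by sorting the boxes according to
their first high order, and by using that order among the boxes for which it is
the same. Now restrict each order to $\cC$. The boxes for which it is not high
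form an initial segment, which we rearrange according to $<_*$. For any face
$F$ of $\cS(\cC)$, a box that was above $F\cup K$ is still above $F$, so we get
a realizer of $\cS(\cC)$.

Consider a lexicographic subgrid on which all the $2h$ directions lead. By
Lemma~\ref{lem:ramsey} with $t=1$, we can keep two of its intervals on each
axis so that the remaining $2^h$ boxes have the same high orders. On these
boxes, every other order now coincides with the first high order. So there are
at least $2h$ high orders. If $B$ is one of these boxes, each apex was the
maximum of $K\cup\{B\}$ in some order, and this order is not high for $B$.
Hence $k\ge2h+i-1=2d+1-i$, a contradiction.\hfill\qed
\end{proof}

\section{Conclusion}\label{sec:ccl}

Conjecture~1 of~\cite{FG} states that the proper contact systems in
$[-1,+1]^d$ are exactly the subsets of proper $d$-tilings. After scaling, the
systems of Theorem~\ref{thm:rods} refute it for every $d\ge3$. No redrawing can
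repair this, since their complexes are not subcomplexes of the complex of any
proper $d$-tiling. In contrast, every contact system extends to some tiling of
a cube, obtained by cutting the free space along the hyperplanes of the sides.
So for $d\ge5$ there are (non-proper) tilings whose graph of
$(d-1)$-dimensional contacts has Dushnik-Miller dimension $2d$.

Two values of $d\ge3$ remain open. The largest dimension of a contact system is
$5$ or $6$ in $\RR^3$, and it is $6$, $7$ or $8$ in $\RR^4$. We expect the
upper bound to be the truth.

\begin{conjecture}
For $d\in\{3,4\}$, some proper contact system $\cC$ in $\RR^d$ satisfies
$\dimdm(\cS(\cC))=2d$.
\end{conjecture}

Both of our constructions use very elongated boxes. What is the largest
Dushnik-Miller dimension of a contact system of $d$-dimensional cubes?

\end{document}
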